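# Double crystals from $2\times2$ matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of van Leeuwen's decomposition theorem for binary and integral matrices, a form of the RSK correspondence and its dual that is defined by crystal operations. The commutation of horizontal and vertical operations, on which the theorem depends, is obtained for both types of matrices from one observation. For a $2\times2$ matrix with a given sum of entries, the number of matched pairs of brackets between its rows and the number between its columns determine each other. The proof uses no tableaux, no separate study of potentials, and no analysis of the ways in which two moves can overlap.

## §0. Introduction.

A matrix with entries in $\mathbf N$ or in $\{0,1\}$ can be modified by crystal operations, each of which moves one unit to an adjacent position. Moving units upwards for as long as possible turns a matrix $M$ into a matrix $P$, and moving them leftwards instead turns it into a matrix $Q$. The central result of van Leeuwen's paper [vLee, theorem 3.1.3] says that $P$ and $Q$ do not depend on the choices made, and that $M\mapsto(P,Q)$ is a bijection onto an explicitly described set of pairs. Essentially equivalent results were found independently, and earlier, by Danilov and Koshevoy [DaKo]. Related structures were studied by Lascoux [Lasc] and, in the setting of Lie superalgebras, by Kwon [Kwon].

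The substance of the theorem is that horizontal and vertical operations commute. In [vLee] this takes three steps, each carried out once for binary and once for integral matrices. The number of times an operation can be repeated, called its potential, is expressed as a maximum of partial sums. That maximum is shown to be invariant under perpendicular moves. Commutation is then checked according to whether, and how, the two moves overlap. Halacheva [Hala] treats the binary case along similar lines. Gerber and Lecouvey [GeLe] have a brief argument for that case, which draws on the theory of tableaux and jeu de taquin. In the textbook account [Goro, chapter 4] of the work of Danilov and Koshevoy, the integral case is settled by showing that horizontal moves preserve a matching of individual units between adjacent rows. That argument is short, but the property it establishes is false for binary matrices, as we shall see in §1.3.

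Here we retain only the *number* of matched pairs, and only within the $2\times2$ block where two adjacent rows cross two adjacent columns. This number is unchanged by all operations on the block, in both the binary and the integral case. The rest of the matrix depends on the block only through its unmatched brackets, so commutation follows at once for matrices of any size. The six statements just mentioned are thus replaced by lemmas 1.3.1 and 1.4.1 below, the second of which makes no distinction between the two types.

Several ingredients are borrowed. The bracket rule goes back to Lascoux and Schützenberger (see [Loth, chapter 5]), and lemma 1.1.1 is a form of the tensor product rule for crystals. The $2\times2$ block appears in the commutation proofs of [vLee] and [Hala]. The integral half of our observation is contained in a remark that follows [vLee, proposition 1.4.4]. The passage from commutation to the bijection in §2.2 is that of [vLee, §3.1], somewhat shortened. Our contribution is the binary half of the observation, and its use to obtain invariance and commutation together. All of these ingredients are proved below.

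In §1 we define the operations and prove that they commute, and in §2 we deduce the decomposition theorem. We work throughout with the description of the operations by brackets, which is also given in [vLee]. The routine check that it agrees with the definition by inequalities used there is left to §3.

### 0.1. *Notations.*

We have $0\in\mathbf N$. Matrices are indexed by $\mathbf N^2$, with row $0$ at the top and column $0$ at the left, and have finitely many nonzero entries. A matrix has one of two types: *integral*, with entries in $\mathbf N$, or *binary*, with entries in $\{0,1\}$. The operations will depend on the type, and all matrices in any one statement have the same type. We regard position $(i,j)$ of $M$ as holding $M_{i,j}$ *units*, and write $\operatorname{row}(M)$ and $\operatorname{col}(M)$ for the sequences of row sums and of column sums.

For a partition $\lambda=(\lambda_0,\lambda_1,\ldots)$ we define a partition $\lambda^*$ and a matrix $N_\lambda$. In the integral case $\lambda^*=\lambda$, and $N_\lambda$ is the diagonal matrix with diagonal $\lambda$. In the binary case $\lambda^*$ is the conjugate partition $\lambda^t$, and $N_\lambda$ has a unit at $(i,j)$ if and only if $j<\lambda_i$. In both cases $\operatorname{row}(N_\lambda)=\lambda$, $\operatorname{col}(N_\lambda)=\lambda^*$, and $\lambda^{**}=\lambda$.

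## §1. Crystal operations on words and matrices.

### 1.1. *Words of brackets.*

Let $w$ be a word in an opening bracket $\langle$ and a closing bracket $\rangle$. Match its letters in the usual way, by repeatedly striking out a factor $\langle\,\rangle$ from what remains of $w$. The order in which this is done is immaterial. We write $m(w)$ for the number of matched pairs. The other letters are called *free*, and they form the *reduced word* $\operatorname{red}(w)$, which has the form $\rangle^a\,\langle^b$. It is determined by $m(w)$ and the numbers of letters of each kind in $w$.

The operation $e$ reverses the last free closing bracket, and the operation $f$ reverses the first free opening bracket. Each is undefined if there is no such letter. After either operation the same pairs can be struck out as before, and what remains is again reduced. Hence $e$ and $f$ preserve $m$, and they are inverse partial maps.

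**1.1.1. Lemma.** *Let $g\in\{e,f\}$, fix words $x$ and $z$, and let $y$ range over the words with a given reduced word. Then one of the following holds for all these $y$ simultaneously:*

*(i) $g(xyz)$ is undefined;*

*(ii) $g$ acts on $xyz$ by reversing one fixed letter of $x$ or of $z$;*

*(iii) $g(y)$ is defined, and $g(xyz)=x\,g(y)\,z$.*

*Proof.* Strike out the pairs inside $y$ first. This leaves the fixed word $x\operatorname{red}(y)\,z$, which decides which letter is reversed, if any. Suppose that letter lies in $\operatorname{red}(y)$, and that $g=e$. A closing bracket that directly follows a free closing bracket is itself free. The letter is therefore the last closing bracket of $\operatorname{red}(y)$, and (iii) holds. The case $g=f$ is the mirror image. ∎

### 1.2. *Operations on matrices.*

To rows $i,i+1$ of a matrix $M$ we attach a word $v_i(M)$ with one factor for each column. To columns $j,j+1$ we attach a word $h_j(M)$ with one factor for each row. For integral matrices these words are

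$$
v_i(M)=\prod_{j\ \text{increasing}}\ \rangle^{M_{i+1,j}}\,\langle^{M_{i,j}}\ ,
\qquad
h_j(M)=\prod_{i\ \text{increasing}}\ \rangle^{M_{i,j+1}}\,\langle^{M_{i,j}}\ ,
$$

and for binary matrices they are

$$
v_i(M)=\prod_{j\ \text{decreasing}}\ \langle^{M_{i,j}}\,\rangle^{M_{i+1,j}}\ ,
\qquad
h_j(M)=\prod_{i\ \text{increasing}}\ \langle^{M_{i,j}}\,\rangle^{M_{i,j+1}}\ .
$$

**1.2.1. Definition.** *The upward operation $e_i^\uparrow$ moves one unit from row $i+1$ to row $i$, in the column whose factor contains the letter of $v_i(M)$ reversed by $e$. The downward operation $f_i^\downarrow$ moves one unit from row $i$ to row $i+1$, in the column similarly selected by $f$. The leftward and rightward operations $e_j^\leftarrow$ and $f_j^\rightarrow$ between columns $j$ and $j+1$ are defined in the same way from $h_j(M)$. Each operation is undefined when the corresponding operation on words is.*

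By lemma 1.1.1, the selected factor is changed as it would be on its own. In the binary case it must therefore consist of a single letter, so the unit moves to an empty position. In the integral case $\rangle^a\langle^b$ becomes $\rangle^{a-1}\langle^{b+1}$ or $\rangle^{a+1}\langle^{b-1}$. In both cases the new word is the word of the new matrix. It follows that $e_i^\uparrow$ and $f_i^\downarrow$ are inverse partial maps that preserve $m(v_i(M))$, and they clearly preserve $\operatorname{col}(M)$. Likewise $e_j^\leftarrow$ and $f_j^\rightarrow$ are inverse partial maps that preserve $m(h_j(M))$ and $\operatorname{row}(M)$.

### 1.3. *The case of $2\times2$ matrices.*

Let $B=\begin{pmatrix}p&q\\ r&s\end{pmatrix}$, and put $n=p+q+r+s$, $v=v_0(B)$ and $h=h_0(B)$. If $B$ is integral, then $v={\rangle}^r\langle^p\,\rangle^s\langle^q$ and $h={\rangle}^q\langle^p\,\rangle^s\langle^r$, so that

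$$
m(v)=\min(p,s)=m(h). \tag{1}
$$

If $B$ is binary, then $v=\langle^q\,\rangle^s\langle^p\,\rangle^r$ and $h=\langle^p\,\rangle^q\langle^r\,\rangle^s$, and we have instead

$$
m(v)+m(h)=\lfloor n^2/4\rfloor. \tag{2}
$$

Indeed, for $n=0,1,3,4$ each of the two words has respectively $0,0,1,2$ matched pairs. For $n=2$ the two units are matched in exactly one of the words: in $v$ if they fill a column or the antidiagonal, and in $h$ if they fill a row or the diagonal.

**1.3.1. Lemma.** *Consider the four operations of index $0$ on $2\times2$ matrices. The horizontal ones preserve $\operatorname{red}(v)$, and the vertical ones preserve $\operatorname{red}(h)$. If $V$ is vertical and $H$ is horizontal, then $V(H(B))=H(V(B))$ whenever both sides are defined.*

*Proof.* Each operation preserves $n$ and one of the numbers $m(v)$, $m(h)$. By (1) or (2) it preserves both. A horizontal operation also preserves the row sums, which count the letters of each kind in $v$, so it preserves $\operatorname{red}(v)$. In the same way a vertical operation preserves $\operatorname{red}(h)$.

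The matrices $V(H(B))$ and $H(V(B))$ have equal row sums and equal column sums, so they differ by $t\begin{pmatrix}1&-1\\-1&1\end{pmatrix}$ for some $t\in\mathbf Z$. They also have the same value of $m(v)$, and this forces $t=0$. For in the integral case their values of $\min(p,s)$ differ by $t$, while in the binary case $t\ne0$ would make them the two permutation matrices, which have $m(v)=0$ and $m(v)=1$. ∎

Which units are free can change. The operation $e_0^\leftarrow$ transforms the binary matrix $\begin{pmatrix}0&1\\1&1\end{pmatrix}$ into $\begin{pmatrix}1&0\\1&1\end{pmatrix}$. The free letter of $v$ comes from the bottom left unit in the first matrix, and from the bottom right unit in the second. This is why we count matched pairs rather than follow them.

### 1.4. *The general case.*

**1.4.1. Lemma.** (commutation lemma) *Let $V$ be a vertical and $H$ a horizontal operation, on binary or on integral matrices. Applying one of them does not affect whether the other is defined. If both are defined at $M$, then $V(H(M))=H(V(M))$.*

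*Proof.* Let $V$ act between rows $i,i+1$ and $H$ between columns $j,j+1$. Denote by $B$ the $2\times2$ block where these cross, by $A$ the rest of the two rows, and by $C$ the rest of the two columns. These three parts of $M$ are disjoint.

We have $v_i(M)=x\,v_0(B)\,z$, where $x$ and $z$ are read from $A$. By lemma 1.1.1, the pair $\bigl(A,\operatorname{red}(v_0(B))\bigr)$ determines what $V$ does: it is undefined, or it makes a specific move inside $A$, or it acts on $B$ as on an isolated $2\times2$ matrix. The pair $\bigl(C,\operatorname{red}(h_0(B))\bigr)$ determines what $H$ does in the same sense.

By lemma 1.3.1, $H$ preserves the first pair and $V$ preserves the second. So each operation does the same thing whether or not the other has been applied first, which proves the first claim. If the two act on different parts of $M$, they commute. Otherwise both act on $B$, and they commute by lemma 1.3.1. ∎

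By induction on the number of operations, the lemma remains true when $V$ is a composite of vertical operations and $H$ a composite of horizontal ones. Such a composite is an injective partial map, whose inverse is a composite of the same kind. From now on we use the lemma in this form.

## §2. Double crystals.

Call a matrix *upward exhausted* if no $e_i^\uparrow$ is defined at it, and *leftward exhausted* if no $e_j^\leftarrow$ is. By lemma 1.4.1, horizontal operations do not affect the first property, and vertical operations do not affect the second. If $P$ is upward exhausted, then every closing bracket of every $v_i(P)$ is matched, so $\operatorname{row}(P)$ is a partition. Similarly $\operatorname{col}(Q)$ is a partition if $Q$ is leftward exhausted.

### 2.1. *Normal forms.*

**2.1.1. Lemma.** *If $N$ is both upward and leftward exhausted, then $N=N_\lambda$ with $\lambda=\operatorname{row}(N)$.*

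*Proof.* In the integral case, every unit in row $i+1$ is matched with a unit of row $i$ strictly to its left. By induction on $i$, every unit at a position $(i,j)$ has $j\ge i$. Transposition gives $i\geq j$ as well, so $N$ is diagonal.

In the binary case we show, by induction on $i$, that row $i$ is left-justified and that all positions above its units are occupied. If $i>0$, a unit in row $i$ is matched with a unit weakly to its right in the left-justified row $i-1$. The position directly above it is therefore occupied, and so are all those further up. Now let $i\ge0$, and let $(i,j+1)$ be occupied. Then column $j+1$ has $i+1$ units in rows $0,\ldots,i$. In $h_j(N)$ these are matched with $i+1$ units of column $j$, also in rows $0,\ldots,i$, so $(i,j)$ is occupied. This completes the induction, and shows that the units of $N$ form a Young diagram. ∎

### 2.2. *The decomposition of matrices.*

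Upward and leftward operations decrease $\sum_{i,j}(i+j)M_{i,j}$, so they cannot be applied indefinitely. Given $M$, we can therefore choose a composite $U$ of upward operations such that $P=U(M)$ is upward exhausted, and a composite $L$ of leftward operations such that $Q=L(M)$ is leftward exhausted. By lemma 1.4.1 the matrices $L(P)$ and $U(Q)$ are defined, equal, and exhausted in both directions. Lemma 2.1.1 then gives a partition $\lambda$ with

$$
L(P)=N_\lambda=U(Q),\qquad \operatorname{row}(P)=\lambda,\qquad \operatorname{col}(Q)=\lambda^*. \tag{3}
$$

If we make another choice for $U$ while keeping $L$, then $Q$ is unchanged. Hence so is $\lambda$, and so is $P=L^{-1}(N_\lambda)$. Thus $P$ depends only on $M$, and by the symmetric argument so does $Q$.

**2.2.1. Theorem.** (decomposition theorem, [vLee, theorem 3.1.3]) *From any binary or integral matrix $M$, exactly one upward exhausted matrix $P$ can be reached by upward operations, and exactly one leftward exhausted matrix $Q$ by leftward operations. They satisfy $\operatorname{col}(P)=\operatorname{col}(M)$ and $\operatorname{row}(Q)=\operatorname{row}(M)$. The map $M\mapsto(P,Q)$ is a bijection from the matrices of the given type to the pairs of such matrices in which $P$ is upward exhausted, $Q$ is leftward exhausted, and*

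*(1) $\operatorname{row}(P)=\operatorname{col}(Q)^t$ in the binary case,*

*(2) $\operatorname{row}(P)=\operatorname{col}(Q)$ in the integral case.*

*Its inverse is given by $M=U^{-1}(P)$, where $U$ is any composite of upward operations for which $U(Q)$ is upward exhausted.*

*Proof.* We have just seen that the map is well defined, and by (3) it takes values in the stated set. The row and column sums are as claimed by §1.2.

Let $(P,Q)$ be any pair in that set, put $\lambda=\operatorname{row}(P)$, and choose $U$ as in the statement. Choose also a composite $L$ of leftward operations for which $L(P)$ is leftward exhausted. Then $L(P)$ and $U(Q)$ are exhausted in both directions. The first has row sums $\lambda$ and the second has column sums $\lambda^*$, so both equal $N_\lambda$ by lemma 2.1.1. Thus $U^{-1}$ is defined at $L(P)$, and by lemma 1.4.1 it is defined at $P$. The matrix $M=U^{-1}(P)$ satisfies $U(M)=P$ and $L(M)=U^{-1}(L(P))=Q$, so it is mapped to $(P,Q)$.

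Suppose that $M'$ is also mapped to $(P,Q)$, and write $Q=L'(M')$ with $L'$ a composite of leftward operations. As $U$ is defined at $Q$, it is defined at $M'$. Moreover $U(M')$ is upward exhausted, because $L'(U(M'))=U(Q)$ is. Hence $U(M')=P$, and $M'=M$. ∎

## §3. Remaining proof.

In [vLee] the operations are defined by inequalities, and exhaustion is expressed by the vanishing of potentials $n_i^\uparrow$ and $n_j^\leftarrow$. The following check shows that theorem 2.2.1 is exactly the theorem stated there.

**3.1. Proposition.** *The operations of definition 1.2.1 are those of [vLee, §§1.3, 1.4]. The potentials $n_i^\uparrow(M)$ and $n_j^\leftarrow(M)$ of that paper count the free closing brackets of $v_i(M)$ and of $h_j(M)$, respectively.*

*Proof.* Define the height of a prefix of a word as its number of closing brackets minus its number of opening brackets. A closing bracket is free precisely when the prefix ending with it is higher than all shorter prefixes. The number of free closing brackets is therefore the maximal height. If this is positive, $e$ reverses the letter at which it is first attained.

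The prefix of $v_i(M)$ that ends after the (possibly empty) run of closing brackets of column $l$ has height

$$
s_l=\sum_{j\ge l}(M_{i+1,j}-M_{i,j})
\qquad\text{or}\qquad
s_l=M_{i+1,0}+\sum_{j<l}(M_{i+1,j+1}-M_{i,j}),
$$

in the binary and the integral case respectively. So the maximal height is $\max_l s_l$, which is $n_i^\uparrow(M)$ as given in [vLee, definitions 1.3.3 and 1.4.3]. Moreover $e_i^\uparrow$ acts in column $l$ if and only if $s_l>0$, $s_l>s_k$ for the columns $k$ read before $l$, and $s_l\ge s_k$ for those read after it.

In the binary case the inequality $s_l>s_{l+1}$ says that $(M_{i,l},M_{i+1,l})=(0,1)$. Given this, the other inequalities amount to

$$
\sum_{j=l+1}^{k}M_{i,j}\le\sum_{j=l+1}^{k}M_{i+1,j}\quad(k>l),
\qquad
\sum_{j=k}^{l-1}M_{i,j}\ge\sum_{j=k}^{l-1}M_{i+1,j}\quad(k<l).
$$

These are the conditions of [vLee, definition 1.3.1a] for an upward move.

In the integral case the comparisons with the other $s_k$ read

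$$
\sum_{j=k}^{l-1}(M_{i+1,j+1}-M_{i,j})\ge1\quad(k<l),
\qquad
\sum_{j=l}^{k-1}(M_{i,j}-M_{i+1,j+1})\ge0\quad(k>l).
$$

The condition $s_l>0$ follows from these when $l>0$, and says $M_{i+1,0}\ge1$ when $l=0$. These are the conditions of [vLee, definition 1.4.1a] for an upward transfer of one unit.

Both here and in [vLee], the horizontal notions arise from the vertical ones by a quarter turn in the binary case, and by transposition in the integral case. In both places the downward and rightward operations are the inverses of the upward and leftward ones. This gives the remaining claims. ∎

## Conclusion.

The interaction of a horizontal and a vertical crystal operation is governed by a $2\times2$ block, and within that block by one count of matched pairs. Binary and integral matrices needed separate attention only for that block and for the description of their normal forms. We have not considered the further results of [vLee] that identify the bijection with the Burge correspondence and with a form of the dual RSK correspondence; the decomposition theorem does not depend on them.
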